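\documentclass[11pt,letterpaper]{amsart}
\usepackage[letterpaper,margin=.95in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\setlist[enumerate,1]{label={\upshape(\arabic*)}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\coker}{coker}
\newcommand{\Num}{\mathrm{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
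\newcommand{\cY}{\mathcal{Y}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}

\begin{document}

\title{Weak Brill-Noether on varieties of dimension at least five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X,H)$ be a smooth polarized complex variety of dimension $n$. Let $\bv$ be a Chern character with the same total slope as some slope semistable vector bundle, and with discriminant larger by an arbitrarily small positive multiple of $H^2$. The components of $\bv$ of degree at least three are arbitrary. We prove that if $n\geq 5$, then a multiple of $\bv$ is the Chern character of a Gieseker stable sheaf whose cohomology is concentrated in a single degree. Thus, up to multiples, weak Brill-Noether holds for all such characters on every variety of dimension at least five. The bound on the dimension is optimal: the statement fails on every abelian threefold of Picard rank at least two and on every abelian fourfold containing an abelian surface. In dimensions three and four it holds once the discriminant exceeds a bound that does not depend on the higher Chern characters.
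\end{abstract}

\maketitle

\section{Introduction}

The first step in any Brill-Noether theory is to find the cohomology of a general stable sheaf. For a curve the answer can be read off from Riemann-Roch. For a surface it reflects the geometry of the surface, and it is known only for special classes of surfaces (see \cite{CHN} for a survey). One might expect the sources of unexpected cohomology to multiply as the dimension grows. We show that, if the Chern character may be replaced by a multiple, the opposite happens: they disappear on every variety of dimension at least five.

\smallskip

Let $X$ be a smooth complex projective variety of dimension $n$ with an ample divisor $H$. Let $\Num^*(X)$ be the ring of cycles with rational coefficients modulo numerical equivalence. By a \emph{character} we mean an element $\bv=(r,v_1,\dots,v_n)\in\Num^*(X)$ with $r>0$. Its total slope and discriminant are
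$$\nu(\bv)=\frac{v_1}{r}\in\Num^1(X),\qquad \Delta(\bv)=\frac{\nu(\bv)^2}{2}-\frac{v_2}{r}\in\Num^2(X),$$
and its Euler characteristic $\chi(\bv)$ is defined by Riemann-Roch. We write $M_{X,H}(\bv)$ for the moduli space of Gieseker semistable sheaves with Chern character $\bv$.

\begin{Def}
As in \cite{CNY2}, we say that \emph{weak Brill-Noether} holds for $M_{X,H}(\bv)$ if the cohomology of some semistable sheaf of character $\bv$ vanishes outside a single degree. We say that it holds for $\bv$ \emph{up to a multiple} if it holds for $M_{X,H}(m\bv)$ for some integer $m>0$.
\end{Def}

\begin{Rem}
By taking direct sums, it then holds for all sufficiently divisible $m$. In dimension at least three the moduli spaces are usually reducible. If the sheaf in question is stable, then the general member of each irreducible component through it has the same cohomology.
\end{Rem}

Weak Brill-Noether was proved for bundles on $\PP^2$ by G\"ottsche and Hirschowitz \cite{GH}. It fails for some characters on K3 surfaces \cite{CNY1} and on surfaces with negative curves \cite[Proposition 5.10]{CHN}. Coskun, Nuer and Yoshioka \cite{CNY2} solved the problem for abelian surfaces. They found that it can fail for primitive characters, but that it holds up to a multiple whenever $\Delta(\bv)>0$ \cite[Proposition 3.3]{CNY2}. In higher dimension, the earlier results that we know of concern particular families of bundles. Examples are the instanton bundles of Hartshorne and Hirschowitz \cite{HH}, the supernatural bundles of Eisenbud and Schreyer \cite{ES}, and the kernel bundles on $\PP^n$ of Coskun, Huizenga and Smith \cite{CHS}, who also scale the character.

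Some hypothesis on $\Delta(\bv)$ is needed for semistable sheaves to exist at all. We use the following one.

\begin{Def}\label{Def:admissible}
A character $\bv$ is \emph{admissible} if there are a $\mu_H$-semistable vector bundle $E_0$ and a rational number $\varepsilon>0$ such that
$$\nu(\bv)=\nu(E_0)\qquad\text{and}\qquad\Delta(\bv)=\Delta(E_0)+\varepsilon H^2.$$
\end{Def}

No condition is placed on $v_3,\dots,v_n$. Taking direct sums shows that $\bv$ is admissible whenever $\Delta(\bv)$ lies in the interior of the convex hull of the discriminants of $\mu_H$-semistable bundles of total slope $\nu(\bv)$. Our main result is the following.

\begin{Thm}\label{Thm:main}
Let $(X,H)$ be a smooth polarized variety of dimension $n\geq5$, and let $\bv$ be an admissible character. Then for some integer $m>0$ there is a Gieseker stable sheaf $E$ with $\ch(E)=m\bv$ such that:
\begin{enumerate}
\item if $\chi(\bv)\leq0$, then $H^i(X,E)=0$ for all $i\neq1$;
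\item if $\chi(\bv)\geq0$, then $H^i(X,E)=0$ for all $i\neq2$.
\end{enumerate}
In particular, weak Brill-Noether holds for $\bv$ up to a multiple. Conversely, for each $n\in\{2,3,4\}$ there are a polarized variety $(X,H)$ of dimension $n$ and an admissible character $\bv$ such that, for every $m>0$, the space $M_{X,H}(m\bv)$ is nonempty and fails weak Brill-Noether.
\end{Thm}

On an abelian variety, every rational total slope is attained by a semistable bundle of discriminant zero, namely a semi-homogeneous bundle \cite{Mu}. Together with the Bogomolov inequality, this gives a higher dimensional counterpart of \cite[Proposition 3.3]{CNY2}.

\begin{Cor}
Let $(X,H)$ be a polarized abelian variety of dimension $n\geq5$.
\begin{enumerate}
\item If $\Delta(\bv)$ is a positive multiple of $H^2$, then weak Brill-Noether holds for $\bv$ up to a multiple.
\item Suppose that $\Num^2(X)=\QQ H^2$, as is the case for very general $X$. Then weak Brill-Noether holds for $\bv$ up to a multiple if $\Delta(\bv)\cdot H^{n-2}>0$, and all the spaces $M_{X,H}(m\bv)$ are empty if $\Delta(\bv)\cdot H^{n-2}<0$.
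\end{enumerate}
\end{Cor}

Abelian varieties also provide the counterexamples in dimensions three and four. Unlike those on abelian surfaces, they persist under taking multiples.

\begin{Thm}\label{Thm:counter}
Let $X$ be an abelian threefold of Picard rank at least two, or an abelian fourfold containing an abelian surface, and let $H$ be any polarization. There is a divisor class $\xi$ with the following property. For every compact set $\mathcal D\subset\Num^2(X)_\RR$ and all integers $k\gg0$, every $\mu_H$-semistable sheaf $E$ of any positive rank with $\nu(E)=k\xi$ and $\Delta(E)\in\mathcal D$ has $H^2(X,E)\neq0$.
\end{Thm}

In these two dimensions the conclusion of Theorem \ref{Thm:main} is recovered for large discriminant, with a bound that ignores the higher Chern characters.

\begin{Thm}\label{Thm:large}
Let $(X,H)$ be a smooth polarized variety of dimension $n\geq3$, and fix $\nu\in\Num^1(X)$ and $\Delta_0\in\Num^2(X)$. There is a number $s_0$ such that a stable sheaf as in Theorem \ref{Thm:main} exists for every character $\bv$ with $\nu(\bv)=\nu$ and $\Delta(\bv)=\Delta_0+sH^2$, $s\geq s_0$.
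\end{Thm}

\begin{Rem}
We do not bound the multiple $m$, and we do not treat characters on the boundary of the admissible region. The sheaves we construct are not locally free. We control the cohomology of $E$ but not that of its twists, so the results do not produce Ulrich sheaves.
\end{Rem}

The role of the number five is easy to explain. A class in $H^i(X,E)$ is detected on a subvariety of dimension $i$, and it is also supported on a subvariety of codimension $i$. If $n\geq5$, one of these two subvarieties has codimension at least three. Modifying $E$ there affects neither slope stability nor the discriminant. The first kind of modification gives a subsheaf. The second gives a complex, which we approximate by a vector bundle built from Steiner bundles. The remaining work is to reach the prescribed higher Chern characters exactly, while preserving both the vanishing of cohomology and Gieseker stability.

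\subsection*{Organization of the paper}
Section \ref{sec:background} fixes notation and lists the results that we quote. In Section \ref{sec:killing}, we describe the two modifications that remove cohomology. In Section \ref{sec:moving}, we construct the torsion sheaves used to adjust the Chern character. In Section \ref{sec:stable}, we prove Theorem \ref{Thm:large} and the existence statement of Theorem \ref{Thm:main}. Section \ref{sec:counter} contains the proof of Theorem \ref{Thm:counter} and the counterexamples.

\section{Background results}\label{sec:background}

\subsection{Notation}
Until Section \ref{sec:counter}, the variety $X$ has dimension $n\geq3$. Replacing $H$ by a multiple changes neither stability nor admissibility, so we assume that $\OO_X(1)=\OO_X(H)$ is very ample. A sheaf is \emph{acyclic} if all of its cohomology groups vanish, including $H^0$. We write $E^a$ for the direct sum of $a$ copies of $E$. We normalize degrees and slopes by
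$$\deg E=\frac{c_1(E)\cdot H^{n-1}}{H^n},\qquad\mu(E)=\frac{\deg E}{\rk E},$$
and we write $\mu_{\min}$ and $\mu_{\max}$ for the extreme Harder-Narasimhan slopes.

\subsection{Stable sheaves}
Slope semistability is preserved by tensor products and by finite pullbacks \cite[Theorem 3.1.4 and Lemma 3.2.2]{HL}. In a direct sum of $\mu_H$-stable bundles of the same slope, every reflexive subsheaf of that slope is a direct summand. We also need the following three results.

\begin{Thm}[Le Potier and Simpson, {\cite[Theorem 3.3.1]{HL}}]\label{Thm:LS}
For each $r$ there is a constant $c_r$, depending only on $(X,H)$ and $r$, such that every torsion free sheaf $E$ of rank $r$ satisfies
$$h^0(E)\leq r\,\frac{H^n}{n!}\,\max\{0,\mu_{\max}(E)+c_r\}^n.$$
\end{Thm}

\begin{Thm}[Bohnhorst and Spindler \cite{BoS}]\label{Thm:Steiner}
For $m\geq1$, the cokernel $S_m$ of a general map $\OO_{\PP^n}(-1)^m\to\OO_{\PP^n}^{m+n}$ is a slope stable vector bundle of rank $n$ and slope $m/n$.
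\end{Thm}

\begin{Thm}[Lange \cite{La}]\label{Thm:Segre}
On a smooth curve of genus $g\geq2$, every subsheaf of rank $\rho$ of a general bundle of rank $n$ with trivial determinant has degree at most $-\rho(n-\rho)(g-1)/n$.
\end{Thm}

\subsection{Kronecker modules}
The next statement combines King's criterion for semistability \cite{Ki} with the fact that semi-invariants of quivers are spanned by determinants \cite{DW,SV}.

\begin{Thm}\label{Thm:Kronecker}
Let $U$ and $U'$ be nonzero finite dimensional vector spaces, and let $A$ be a vector space of linear maps $U\to U'$. Suppose that
$$\frac{\dim(A\cdot K)}{\dim U'}\geq\frac{\dim K}{\dim U}$$
for every subspace $K\subset U$. Then there are positive integers $a$ and $b$ such that a general $b\times a$ matrix with entries in $A$ defines an isomorphism $U^a\to U'^{\,b}$. The same then holds for every positive multiple of $(a,b)$.
\end{Thm}

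\section{Removing cohomology}\label{sec:killing}

\subsection{Cohomology in low degrees}
We first remove the cohomology in degrees at most $k$ by a modification along a subvariety of dimension $k$.

\begin{Lem}\label{Lem:top}
Let $Y$ be a smooth projective variety of dimension $k\geq1$ with an ample line bundle $\OO_Y(1)$. Let $V$ be a vector bundle on $Y$ and let $Q$ be a quotient of $H^k(Y,V)$, so that $Q^*\subset\Hom(V,\omega_Y)$. Assume that $V\otimes Q^*\to\omega_Y$ is surjective. Then for every $m\gg0$ there are positive integers $a$ and $b$ such that a general map $\OO_Y(-m)^b\to V^a$ induces an isomorphism
$$H^k(Y,\OO_Y(-m))^b\to Q^a.$$
Here $b/a=O(m^{-k})$, and $(a,b)$ may be replaced by any multiple.
\end{Lem}

\begin{proof}
By Serre duality, it suffices to check the hypothesis of Theorem \ref{Thm:Kronecker} for $U=Q^*$ and $U'=H^0(\omega_Y(m))$, where $A$ consists of the maps given by $H^0(V(m))$. For $K=Q^*$ we have $A\cdot K=U'$ when $m\gg0$, by Serre vanishing.

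Fix $m_0$ such that $V(m_0)$ is globally generated. Every nonzero $\lambda\in Q^*$ is nonzero on some section of $V(m_0)$, so $\dim(A\cdot\lambda)\geq h^0(\OO_Y(m-m_0))$. The ratio of this number to $\dim U'$ tends to $1$. For $m\gg0$ it exceeds $1-1/\dim Q$, and this covers all proper subspaces $K$. Finally, $b/a=\dim Q/\dim U'$.
\end{proof}

\begin{Prop}\label{Prop:low}
Let $1\leq k\leq n-1$. Let $W$ be a nonzero vector bundle on $X$ with $H^i(W)=0$ for $i>k$, and let $W\to U$ be a surjection onto a vector bundle. Let $Z$ be a general complete intersection of $n-k$ hypersurfaces of degree $d\gg0$. Then there are an integer $a>0$ and an acyclic sheaf $F$ with
$$(W\otimes I_Z)^a\subset F\subset W^a$$
such that the map $F\to U$ induced by the first projection is surjective.
\end{Prop}

\begin{proof}
By the Koszul complex and Serre vanishing, $H^i(W)\to H^i(W|_Z)$ is bijective for $i<k$ and injective for $i=k$. Hence the only nonzero cohomology group of $W\otimes I_Z$ is
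$$H^{k+1}(W\otimes I_Z)=H^k(W|_Z)/H^k(W)=:Q.$$
We have $\omega_Z=\omega_X((n-k)d)|_Z$ and $H^k(\omega_X((n-k)d))=0$. Therefore $Q^*$ contains the restrictions of all maps $W\to\omega_X((n-k)d)$, and these generate $\omega_Z$ for $d\gg0$. So Lemma \ref{Lem:top} applies to $W|_Z$ and $Q$.

Take $m\gg0$ and a large multiple of $(a,b)$. Then $W(m)$ is globally generated and $\rk U+k\leq b\leq a$. Thus a general map $\OO_Z(-m)^b\to W^a|_Z$ is injective, and its composition with the map to $U|_Z$ is surjective. Let $F\subset W^a$ be the preimage of its image. There is an exact sequence
$$0\to(W\otimes I_Z)^a\to F\to\OO_Z(-m)^b\to0$$
whose connecting map $H^k(\OO_Z(-m))^b\to Q^a$ is an isomorphism, so $F$ is acyclic. The map $F\to U$ is clearly surjective away from $Z$, and it is surjective along $Z$ by Nakayama's lemma.
\end{proof}

\subsection{Cohomology in high degrees}
Tensoring a bundle with the derived dual of the ideal of a complete intersection of codimension three and large degree removes its cohomology in degrees at least three. The following bundles have the same effect, and their discriminants tend to zero.

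\begin{Lem}\label{Lem:B}
For $m\geq1$, set $N=2m(m+n)^2$. There is a vector bundle $B_m$ on $\PP^n$ with $\mu_{\min}(B_m)>0$ that fits in exact sequences
\begin{gather}
0\to B_m\to\OO(1)^{a_1}\to\OO(2)^{a_2}\to\OO(3)^{a_3}\to0,\label{eq:Bres}\\
0\to\OO^N\to B_m\to G_m\to0,\label{eq:Bext}
\end{gather}
where $G_m$ is a vector bundle of rank $n^3$ and slope $1$ with $\ch_2(G_m)=O(m^2)$.
\end{Lem}

\begin{proof}
Let $G_m=S_{2m}(1)\otimes S_m^*\otimes S_m^*$. It has the stated invariants, and it is semistable by Theorem \ref{Thm:Steiner}. The bundle $S_{2m}(1)$ is quasi-isomorphic to a complex $\OO^{2m}\to\OO(1)^{2m+n}$ in degrees $-1,0$. The bundle $S_m^*$ is quasi-isomorphic to a complex $\OO^{m+n}\to\OO(1)^m$ in degrees $0,1$. Hence $G_m$ is quasi-isomorphic to a complex
$$\OO^N\to\OO(1)^{a_1}\to\OO(2)^{a_2}\to\OO(3)^{a_3}$$
in degrees $-1,0,1,2$. Let $B_m$ be the kernel of the middle map. This gives both sequences.

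Suppose that $B_m$ has a nonzero torsion free quotient $Q$ of degree at most zero. The image $I$ of $\OO^N$ in $Q$ has nonnegative degree. The quotient $Q/I$ of $G_m$ has positive degree unless it is supported in codimension at least two. So $I$ is a globally generated sheaf of degree zero that agrees with $Q$ in codimension one, and $Q^{**}$ is trivial. However, the dual of \eqref{eq:Bres} gives $\Hom(B_m,\OO)=0$, because $n\geq3$.
\end{proof}

\begin{Cor}\label{Cor:high}
Let $E_0$ be a $\mu_H$-semistable bundle on $X$. Let $f\colon X\to\PP^n$ be a finite morphism with $f^*\OO(1)=\OO_X(d)$, where $d\gg0$. Then for every $m$ the bundle $E_0\otimes f^*B_m$ has no cohomology in degrees at least three and satisfies $\mu_{\min}(E_0\otimes f^*B_m)>\mu(E_0)$. Its dual is a quotient of a direct sum of copies of $E_0^*(-d)$.
\end{Cor}

\begin{proof}
Choose $d$ such that $E_0(d)$, $E_0(2d)$ and $E_0(3d)$ have no higher cohomology. The first and last claims follow from \eqref{eq:Bres}. For the second, pull back the Harder-Narasimhan filtration of $B_m$ and tensor it with $E_0$.
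\end{proof}

\section{Moving sheaves}\label{sec:moving}

In this section, we construct torsion sheaves with known cohomology that will be used to adjust the Chern character. The key point is that a single vector bundle surjects onto arbitrarily many of them at once.

\begin{Def}
A \emph{moving sheaf} of codimension $c$, where $1\leq c\leq n$, consists of a finite surjective morphism $\pi\colon X'\to X$ from a smooth projective variety, very ample divisors $D_1,\dots,D_c$ on $X'$, and a nonzero vector bundle $K$ on $X'$. Its \emph{members} are the sheaves $\pi_*(K|_Y)$, where $Y$ is a general complete intersection of divisors in $|D_1|,\dots,|D_c|$. By the Chern character and the cohomology of a moving sheaf we mean those of its members.
\end{Def}

The next construction, by direct images from a product of projective lines, is modeled on those of Schwarzenberger \cite{Sc} and of Eisenbud and Schreyer \cite{ES}.

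\begin{Lem}\label{Lem:cover}
Fix a moving sheaf and a number $\mu$. There are a vector bundle $U$ on $X$ with $\mu_{\min}(U)>\mu$, members $V_1,V_2,\dots$, and maps $U\to V_j$ with the following properties.
\begin{enumerate}
\item The map $U\to V_1\oplus\dots\oplus V_j$ is surjective for every $j$.
\item If $c\geq2$, then $H^i(U)=0$ for $i>n-2$.
\item If $c=1$, then $U'=\ker(U\to V_1)$ is a vector bundle with $\mu_{\min}(U')>\mu$. If moreover $K$ and $K(-D_1)$ have no cohomology in degrees at least two, then neither does $U$.
\end{enumerate}
\end{Lem}

\begin{proof}
For each $i$ choose general sections $s_{i0},\dots,s_{in}$ of $\OO_{X'}(D_i)$. They are linearly independent and have no common zero. Regard $s_i(t)=\sum_ls_{il}t^l$ as a section of $\OO(D_i)\boxtimes\OO_{\PP^1}(n)$. Let $\cY\subset X'\times(\PP^1)^c$ be defined by $s_1(t_1)=\dots=s_c(t_c)=0$. Then $\cY\to X'$ is finite and flat, and so is the composite $\sigma\colon\cY\to X$. For $d\gg0$, set
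$$U=\sigma_*\bigl((K\boxtimes\OO(d,\dots,d))|_\cY\bigr).$$
Restriction to distinct general fibers of $\cY\to(\PP^1)^c$ gives the maps $U\to V_j$. These fibers are disjoint and $\sigma_*$ is exact, which proves (1).

Let $\Gamma\subset X$ be a general linear curve section. The curve $\pi^{-1}(\Gamma)$ is irreducible and passes through two general points of $X'$. Each point of $X'$ lies on only finitely many of the divisors $s_1(t)=0$, so $\pi^{-1}(\Gamma)$ lies on none of them. Hence $\OO(1,\dots,1)$ is ample on $\sigma^{-1}(\Gamma)$. Fix an integer $l>\mu$. Then $H^1(U(-l-1)|_\Gamma)=0$ for $d\gg0$. This condition is open in $\Gamma$ and implies that $U(-l)|_\Gamma$ is globally generated. Thus $\mu_{\min}(U)\geq l$.

Suppose that $c\geq2$. The irreducible components of the divisors $s_1(t)=0$ vary in families of dimension at most one. Each has dimension at least two, so it imposes at least three conditions on $|D_2|$. The divisors in $|D_2|$ containing one of them therefore have codimension at least two, and the general curve $t\mapsto s_2(t)$ avoids them. So all fibers of $\cY\to(\PP^1)^c$ have dimension at most $n-2$. Now (2) follows from the Leray spectral sequence and Serre vanishing on $(\PP^1)^c$.

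If $c=1$, then $U'$ is the bundle obtained by replacing $d$ with $d-1$. The last claim follows from the resolution $0\to K(-D_1)\boxtimes\OO(d-n)\to K\boxtimes\OO(d)$ of $(K\boxtimes\OO(d))|_\cY$.
\end{proof}

\begin{Ex}\label{Ex:acyclic}
Fix $\pi$ and $D_1,\dots,D_c$ with $c\leq n-1$, and let $D$ be an ample divisor on $X'$. For $s\gg0$, apply Lemma \ref{Lem:top} to $Y$ with $\OO_Y(1)=\OO_Y(D)$, $V=\OO_Y(-sD)$ and $Q=H^{n-c}(Y,V)$. For $m\gg s$, sections of $\OO_Y((m-s)D)$ extend to $X'$. We may also assume that $a-b\geq n$. Then a general map defines vector bundles
$$K^-=\coker\bigl(\OO_{X'}(-mD)^b\to\OO_{X'}(-sD)^a\bigr),\qquad K^+=(K^-)^*\otimes\omega_{X'}(D_1+\dots+D_c).$$
By Kodaira vanishing and Lemma \ref{Lem:top}, $K^-|_Y$ is acyclic. By Serre duality, so is $K^+|_Y$. If $\dim Y\geq2$, then $bm/a\to0$, and so $\nu(K^-)\to-sD$ as $m\to\infty$.
\end{Ex}

\begin{Cor}\label{Cor:M}
For every $\mu$ there is an exact sequence
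$$0\to U_M'\to U_M\to M\to0,$$
where $M$ is a nonzero acyclic vector bundle on a smooth hyperplane section of $X$, the sheaves $U_M$ and $U_M'$ are vector bundles with $\mu_{\min}>\mu$, and $H^i(U_M)=0$ for $i\geq2$.
\end{Cor}

\begin{proof}
In Example \ref{Ex:acyclic}, take $X'=X$, $c=1$ and $D_1=D=H$. Then $K^+$ is the kernel of a surjection $\omega_X(s+1)^a\to\omega_X(m+1)^b$. By Kodaira vanishing, $K^+$ and $K^+(-1)$ have no cohomology in degrees at least two. Apply Lemma \ref{Lem:cover}(3).
\end{proof}

Let $\cC\subset\Num^2(X)_\RR$ be the convex cone generated by all classes $\pi_*(D_1D_2)$ as above, and let $\cC^\circ$ be its interior.

\begin{Lem}\label{Lem:span}
The classes $\pi_*(D_1\cdots D_c)$ span $\Num^c(X)$, and $H^2\in\cC^\circ$.
\end{Lem}

\begin{proof}
The space $\Num^c(X)$ is spanned by the classes $\ch_c(G)$ of vector bundles $G$. By \cite[Lemma 3.1]{KV}, the full flag bundle of $G$ contains a smooth complete intersection $X'$ that is finite and surjective over $X$. On $X'$ the class $\pi^*\ch_c(G)$ is a polynomial in divisors, hence in very ample divisors. Pushing forward proves the first claim.

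Given $D_1$ and $D_2$, choose $l$ such that both $l\pi^*H-D_i$ are very ample. Expanding $\pi_*\bigl((l\pi^*H)^2\bigr)$ shows that $l^2\deg(\pi)H^2-\pi_*(D_1D_2)\in\cC$. Thus $H^2$ stays in $\cC$ when moved slightly in either direction along any generator. The generators span, so $H^2\in\cC^\circ$.
\end{proof}

\begin{Prop}\label{Prop:cone}
Let $\bu=(0,0,u_2,\dots,u_n)\in\Num^*(X)$ with $u_2\in\cC^\circ$. Then $\bu$ is a nonnegative rational combination of Chern characters of moving sheaves of codimension at least two. These may be chosen to have cohomology only in degree $0$ if $\chi(\bu)>0$, only in degree $1$ if $\chi(\bu)<0$, and to be acyclic if $\chi(\bu)=0$.
\end{Prop}

\begin{proof}
If $\chi(\bu)>0$, subtract a multiple of the class of the structure sheaf of a zero dimensional linear section. If $\chi(\bu)<0$, subtract a multiple of the class of $\OO_\Gamma(-l)$, where $\Gamma$ is a linear curve section. In the second case the multiple tends to zero as $l\to\infty$, so the condition on $u_2$ is preserved even if $n=3$. Hence we may assume that $\chi(\bu)=0$.

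Let $\cH^c=\{\bw\in\Num^{\geq c}(X)_\RR:\chi(\bw)=0\}$. Let $\cT\subset\cH^2$ be the convex cone generated by the classes of acyclic moving sheaves of codimension at least two. We show by descending induction that its closure $\overline\cT$ contains $\cH^c$ for $n\geq c\geq3$. We have $\cH^n=0$. Assume that $3\leq c\leq n-1$ and $\cH^{c+1}\subset\overline\cT$. Then $\overline\cT$ is the preimage of a closed cone in
$$\cH^2/\cH^{c+1}=\Num^{\geq2}(X)_\RR/\Num^{\geq c+1}(X)_\RR.$$
Given $\pi$ and $D_1,\dots,D_c$, apply Example \ref{Ex:acyclic} to $D_1,\dots,D_{c-1}$ with $D=D_c$. Here $Y$ has dimension and codimension at least two. Let $m\to\infty$ and then $s\to\infty$. By Grothendieck-Riemann-Roch,
$$\frac{\ch\bigl(\pi_*(K^\pm|_Y)\bigr)}{s\rk K^\pm}\longrightarrow\pm\,\pi_*(D_1\cdots D_c)\quad\text{modulo }\Num^{\geq c+1}(X)_\RR.$$
By Lemma \ref{Lem:span}, this gives $\cH^c\subset\overline\cT$.

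By Example \ref{Ex:acyclic} with $c=2$, the image of $\cT$ in $\cH^2/\cH^3=\Num^2(X)_\RR$ contains $\cC$. So $\bu$ is an interior point of $\overline\cT$, and it lies in $\cT$ by convexity. Since $\bu$ and the generators are rational, the coefficients can be taken to be rational.
\end{proof}

\section{Constructing stable sheaves}\label{sec:stable}

\subsection{General extensions}
We make bundles stable by extending them by a syzygy bundle. That large discriminant allows one to construct stable bundles goes back to Maruyama \cite{Ma}. Here we need to keep the increase in $\ch_2$ small compared to the rank.

For $t\geq1$, choose general sections $g=(g_0,\dots,g_n)$ of $\OO_X(nt)$ and define
$$T_t=\ker\bigl(g\colon\OO_X(t)^{n+1}\to\OO_X((n+1)t)\bigr).$$
This is a vector bundle of rank $n$ with $c_1(T_t)=0$ and $\ch_2(T_t)=-\binom{n+1}{2}t^2H^2$.

\begin{Lem}\label{Lem:T}
Fix a line bundle $L$ and a number $e$. For $t\gg0$ the following hold.
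\begin{enumerate}
\item $H^i(T_t\otimes L)=0$ for $i\neq1$.
\item $\Hom(T_t,L)=0$ and $\hom(T_t,\OO_X(t))=n+1$.
\item Every nonzero subsheaf of $T_t$ of rank less than $n$ has degree less than $-e$.
\end{enumerate}
\end{Lem}

\begin{proof}
The defining sequence gives (1) for $i\geq2$, and its dual gives (2). The Koszul complex of $g$ is a resolution of $T_t$ of length $n-1$ by sums of the line bundles $\OO_X(t-jnt)$ with $1\leq j\leq n$. This gives (1) for $i=0$.

For (3), choose a smooth complete intersection curve $\Gamma$ of such high degree that its genus satisfies $g(\Gamma)-1>2|e|\,H\cdot\Gamma$. Let $G$ be a general bundle on $\Gamma$ of rank $n$ with trivial determinant. For $t\gg0$, the bundle $G^*(t)$ is generated by $n+1$ sections, with kernel $\OO_\Gamma(-nt)$. Moreover, sections of $\OO_\Gamma(nt)$ extend to $X$. So $G$ is the kernel of $g|_\Gamma$ for some choice of $g$. The conclusion of Theorem \ref{Thm:Segre} is an open condition, so it holds for $T_t|_\Gamma$ when $g$ and $\Gamma$ are general. Restricting a subsheaf of $T_t$ to a general such curve proves (3), since $\rho(n-\rho)/n\geq1/2$ for $0<\rho<n$.
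\end{proof}

\begin{Prop}\label{Prop:extension}
Fix a number $\mu$, a line bundle $L$, an integer $c\geq0$, and a vector bundle $E_0$ that is either zero or $\mu_H$-semistable of slope $\mu$. There is a constant $C$ with the following property. Let $P'\subset P$ be vector bundles of the same positive rank such that:
\begin{enumerate}[label={\upshape(\alph*)}]
\item $P^*(c)$ is globally generated;
\item $\mu_{\min}(P')>\mu$ and $\mu(P'\oplus L^{\oplus n})=\mu$;
\item for some $N\geq0$, $P'$ has a subbundle $E_0^N$ of corank at most $c$.
\end{enumerate}
If $t\geq C(\rk P)^{1/n}$, then there are uncountably many pairwise non-isomorphic extensions
$$0\to T_t\otimes L\to W\to P\to0$$
such that $H^0(W(c))=0$ and the preimage $W'\subset W$ of $P'$ is $\mu_H$-stable of slope $\mu$.
\end{Prop}

\begin{proof}
All constants below depend only on the fixed data. Set $h(t)=H^nt^n/n!$. For $\varphi$ in $\Phi=\Hom(P,L((n+1)t))$, the bundle
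$$W_\varphi=\ker\bigl((\varphi,g)\colon P\oplus L(t)^{\oplus(n+1)}\to L((n+1)t)\bigr)$$
is an extension of $P$ by $T=T_t\otimes L$. By (a), every subsheaf of $P$ of rank $\rho$ embeds in $\OO_X(c)^\rho$.

\emph{Step 1: for each fixed $m\geq c$, we have $H^0(W_\varphi(m))=0$ if $C$ is large and $\varphi$ is general.}
A nonzero section $s$ of $P(m)$ lifts to $W_\varphi(m)$ only if $\varphi(s)$ lies in the image of $H^0(L(t+m))^{n+1}$. Some map $P\to\OO_X(c)$ is nonzero on $s$. Hence this condition has codimension at least
$$h^0\bigl(L((n+1)t-c)\bigr)-(n+1)h^0(L(t+m))\geq h(t)$$
in $\Phi$, for $t$ large. On the other hand, $h^0(P(m))\leq\rk P\cdot h^0(\OO_X(c+m))$, which is less than $h(t)$ for $C$ large. So no nonzero section lifts when $\varphi$ is general. We conclude by Lemma \ref{Lem:T}(1).

\emph{Step 2: stability.}
Write $\deg_\mu=\deg-\mu\cdot\rk$ and $e=\deg_\mu P'=-n\deg_\mu L>0$. Then $\deg_\mu W'=0$. By (b), every subsheaf of a quotient of $P'$ has $\deg_\mu\leq e$. Suppose that $S\subset W'$ is a nonzero proper saturated subsheaf with $\deg_\mu S\geq0$. If $S\cap T$ has rank $n$, then $W'/S$ is a torsion free quotient of $P'$ with $\deg_\mu\leq0$, contrary to (b). If $S\cap T$ is nonzero of smaller rank, then $\deg_\mu S<-e+e=0$ by Lemma \ref{Lem:T}(3). So $S$ embeds in $P'$.

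We claim that $S$ has a nonzero subsheaf $S_0$ of rank $\rho\leq\max\{c,\rk E_0\}$ with $\deg_\mu S_0\geq-e$. If $S\cap E_0^N=0$, take $S_0=S$. Otherwise $\deg_\mu(S\cap E_0^N)\geq-e$. Take $S_0=S\cap E_0^j$ for the least $j$ such that this is nonzero. Then $S_0$ embeds in $E_0$. The quotient $(S\cap E_0^N)/S_0$ embeds in $E_0^{N-j}$, so it has $\deg_\mu\leq0$. This proves the claim.

Choose an embedding $S_0\subset\OO_X(c)^\rho$. Its determinant defines an effective divisor $D$ of bounded degree, and $\OO_X(cH-D)^\rho\subset S_0^{**}$ by Cramer's rule. An effective divisor of bounded degree is contained in a hypersurface section of bounded degree. Hence $S_0^{**}(m)$ has a nonzero section for an integer $m\geq c$ depending only on the fixed data. Since $S_0^{**}\subset W_\varphi$, this contradicts Step 1 for that $m$.

\emph{Step 3: variation.}
Fix one of the bundles $W=W_{\varphi_0}$. An isomorphism $W\cong W_\varphi$ gives a surjection $\alpha\colon W\to P$ and a map $\beta\colon W\to L(t)^{\oplus(n+1)}$ with $\varphi\alpha+g\beta=0$. The pair $(\alpha,\beta)$ determines $\varphi$. So these $\varphi$ lie in a constructible set of dimension at most
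$$\hom(W,P)+(n+1)\hom(W,L(t)).$$
By (b) and (c), the bundle $P'^*$ is an extension of $(E_0^*)^N$ by a bundle of rank at most $c$ with $\mu_{\max}<-\mu$. Lemma \ref{Lem:T}(2) and Theorem \ref{Thm:LS} now give
\begin{align*}
\hom(W,P)&\leq\rk P\cdot\hom(P',\OO_X(c))=O\bigl((\rk P)^2\bigr),\\
\hom(W,L(t))&\leq\hom(P',L(t))+n+1\leq(1+o(1))\rk P\cdot h(t),
\end{align*}
where $o(1)$ tends to zero as $t\to\infty$, uniformly in $P$. By (a), $\dim\Phi\geq((n+1)^n-o(1))\rk P\cdot h(t)$. For $C$ large, each isomorphism class therefore lies in a proper subvariety of $\Phi$. A dense open subset of $\Phi$ meets uncountably many of them.
\end{proof}

\subsection{Acyclic stable sheaves}
For the rest of this section, fix $\nu\in\Num^1(X)$ and set $\mu=\nu\cdot H^{n-1}/H^n$. Fix also a sequence $0\to U_M'\to U_M\to M\to0$ as in Corollary \ref{Cor:M}.

We adjust first Chern classes as follows. Given an integral divisor class $\gamma$ and an integer $\rho\geq0$, there are a line bundle $L$ and a direct sum $R$ of line bundles, each of slope greater than $\mu$ and without higher cohomology, such that
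\begin{equation}\label{eq:c1}
\gamma+c_1(R)+n\,c_1(L)=(\rho+\rk R+n)\,\nu.
\end{equation}
Indeed, choose $\rk R\geq1$ so that the right side is integral, and take all summands of $R$ but one to be sufficiently ample. Then take $L=\OO_X(-l)$ with $l\gg0$ and solve for the last summand.

\begin{Prop}\label{Prop:seed}
There are infinitely many pairwise non-isomorphic $\mu_H$-stable bundles $W_1,W_2,\dots$ of total slope $\nu$, lying in a bounded family, together with surjections $W_j\to U_M$, subvarieties $Z_j$ of codimension at least two, and acyclic sheaves $F_j$ with
$$(W_j\otimes I_{Z_j})^a\subset F_j\subset W_j^a,$$
such that the following hold.
\begin{enumerate}
\item The map $F_j\to U_M$ induced by the first projection is surjective.
\item The integer $a$ and the classes $\ch(F_j)$ and $\ch(W_j\otimes I_{Z_j})$ do not depend on $j$.
\end{enumerate}
If $n\geq5$ and $E_0$ is a $\mu_H$-semistable bundle of total slope $\nu$, then we can arrange that $Z_j$ has codimension at least three and that $\Delta(W_j)$ is arbitrarily close to $\Delta(E_0)$.
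\end{Prop}

\begin{proof}
Choose $L$ and $R$ as in \eqref{eq:c1} for $\gamma=c_1(U_M)$ and $\rho=\rk U_M$. Apply Proposition \ref{Prop:extension} with $N=0$ to $P'=P=U_M\oplus R$. We obtain uncountably many stable bundles $W$ of total slope $\nu$. They surject onto $U_M$, and by Lemma \ref{Lem:T}(1) they have no cohomology in degrees at least two. Apply Proposition \ref{Prop:low} with $k=1$ to each of them. There are only countably many possibilities for the data in (2), so infinitely many $W$ share the same data.

Now let $n\geq5$. Choose $f$ and $d$ as in Corollary \ref{Cor:high}. Choose $L$ and $R$ as in \eqref{eq:c1} for $\gamma=c_1(U_M)+n^3d\rk(E_0)H$ and $\rho=\rk U_M$. Set
$$P'=P=(E_0\otimes f^*B_m)\oplus U_M\oplus R.$$
By \eqref{eq:Bext}, the bundle $P\oplus L^{\oplus n}$ has total slope $\nu$. By \eqref{eq:Bext} and Corollary \ref{Cor:high}, the hypotheses of Proposition \ref{Prop:extension} hold with $N=2m(m+n)^2$, and with $L$ and $c$ independent of $m$. So we may take $t$ of order $m^{3/n}$. For $m\gg0$, the resulting stable bundles $W$ satisfy
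$$\ch_i(W)=N\ch_i(E_0)+O(m^2)\qquad(i=0,1,2).$$
Since $N>2m^3$, we get $\Delta(W)\to\Delta(E_0)$ as $m\to\infty$. The bundles $W$ have no cohomology in degrees at least three. We conclude as before, now using Proposition \ref{Prop:low} with $k=2$. The surfaces $Z_j$ have codimension $n-2\geq3$.
\end{proof}

\subsection{Prescribing the Chern character}
Keep the notation of Proposition \ref{Prop:seed}. The following is our main technical result.

\begin{Thm}\label{Thm:tech}
Let $\bv=(r,v_1,\dots,v_n)$ be a character of total slope $\nu$ such that
$$\Delta(\bv)-\Delta(F_1)\in\cC^\circ\qquad\text{and}\qquad\bigl(\Delta(\bv)-\Delta(W_1\otimes I_{Z_1})\bigr)\cdot H^{n-2}>0.$$
Then a positive integral multiple of $\bv$ is the Chern character of a Gieseker stable sheaf whose cohomology is as in Theorem \ref{Thm:main}.
\end{Thm}

\begin{proof}
We glue many of the sheaves $F_j$ to one auxiliary sheaf along $M$. The auxiliary sheaf surjects onto the moving sheaves that correct the Chern character.

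\emph{Step 1: the moving sheaves.}
Let $\bu=\ch(F_1)-\frac{\rk F_1}{r}\bv\in\Num^{\geq2}(X)$. Then $u_2=\rk(F_1)(\Delta(\bv)-\Delta(F_1))\in\cC^\circ$, and $\chi(\bu)$ is a negative multiple of $\chi(\bv)$. Let $\Lambda=\Num^{\geq2}(X)$ if $\chi(\bv)\neq0$, and let $\Lambda$ be the kernel of $\chi$ on $\Num^{\geq2}(X)$ if $\chi(\bv)=0$. Apply Proposition \ref{Prop:cone} to the vertices of a small rational simplex around $\bu$ in $\Lambda$. We obtain finitely many moving sheaves of codimension at least two whose classes $\bw_i$ span $\Lambda$, together with a relation
$$\bu=\sum_ix_i\bw_i,\qquad x_i\in\QQ_{>0}.$$
They have cohomology only in degree $0$ if $\chi(\bv)<0$, only in degree $1$ if $\chi(\bv)>0$, and none if $\chi(\bv)=0$. Let $U$ be the direct sum of the bundles attached to them by Lemma \ref{Lem:cover}.

\emph{Step 2: the auxiliary sheaf.}
Choose $L$ and $R$ as in \eqref{eq:c1} for the first Chern class and the rank of $U_M'\oplus U$. Apply Proposition \ref{Prop:extension} with $N=0$ to
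$$P'=U_M'\oplus U\oplus R\ \subset\ P=U_M\oplus U\oplus R,$$
taking $c$ so large that all $W_j(c)$ are globally generated. We obtain a bundle $A$ with a surjection onto $U_M\oplus U$, such that $A'=\ker(A\to M)$ is a $\mu_H$-stable bundle of total slope $\nu$. Since $H^0(A(c))=0$, we have
\begin{equation}\label{eq:nohom}
\Hom(W_j,A)=0\quad\text{for all }j.
\end{equation}
By Lemmas \ref{Lem:cover}(2) and \ref{Lem:T}(1) and Corollary \ref{Cor:M}, we have $H^i(A)=0$ for $i>n-2$. Apply Proposition \ref{Prop:low} with $k=n-2$. This gives an irreducible subvariety $Z\not\subset\Supp M$ of codimension two and an acyclic sheaf $G$ with $(A\otimes I_Z)^b\subset G\subset A^b$, such that the first projection induces a surjection $G\to U$. The class
$$\bu'=\ch(G)-b\ch(M)-\frac{\rk G}{r}\bv$$
lies in $\Lambda$, because $\nu(A')=\nu$ and both $G$ and $M$ are acyclic. Write $\bu'=\sum y_i\bw_i$ with $y_i\in\QQ$. Replacing $G$ by a direct sum of copies of itself, we may assume that $b\geq a$ and that $\rk(G)/r$ and all $y_i$ are integers.

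\emph{Step 3: the sheaf $E$.}
Let $N$ be large and sufficiently divisible. From now on, $O(1)$ denotes a quantity bounded independently of $N$. Let $V=\bigoplus_lV_l$ be the direct sum, over all $i$, of the first $Nx_i+y_i$ members of the $i$-th moving sheaf given by Lemma \ref{Lem:cover}. Then $\ch(V)=N\bu+\bu'$ and $U\to V$ is surjective.

Choose general linear maps $\alpha_j\colon\CC^a\to\CC^b$ and $\lambda_l\colon\CC^b\to\CC$. Define
$$\Psi\colon\bigoplus_{j=1}^N(W_j\otimes\CC^a)\oplus(A\otimes\CC^b)\longrightarrow(M\otimes\CC^b)\oplus V$$
to have the nonzero components $(W_j\to M)\otimes\alpha_j$, $(A\to M)\otimes\mathrm{id}$ and $(A\to V_l)\otimes\lambda_l$. The induced maps $\bigoplus_jF_j\to M^b$ and $G\to V$ are surjective. Indeed, surjectivity is an open condition. It holds for the first map if, for $j\leq b$, the map $\alpha_j$ is the first coordinate times the $j$-th basis vector. It holds for the second if every $\lambda_l$ is the first coordinate. We thus obtain an exact sequence
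$$0\to E\to\bigoplus_{j=1}^NF_j\oplus G\xrightarrow{\ \Psi\ }M^b\oplus V\to0.$$
It gives $\ch(E)=\frac1r(N\rk F_1+\rk G)\,\bv$. Since $F_j$, $G$ and $M$ are acyclic, $H^{i}(E)\cong H^{i-1}(V)$ for all $i$. So $E$ has the required cohomology.

\emph{Step 4: subsheaves of slope $\mu$.}
The sheaf $E$ agrees in codimension one with the kernel $\overline E$ of the first component of $\Psi$. This kernel is an extension
$$0\to A'\otimes\CC^b\to\overline E\to\bigoplus_jW_j\otimes\CC^a\to0.$$
In particular, $E$ is $\mu_H$-semistable. The $j$-th component of the extension class is $e_j\otimes\alpha_j$, where $e_j\in\Ext^1(W_j,A')$ is, up to sign, the obstruction to lifting $W_j\to M$ to $A$. By \eqref{eq:nohom}, $e_j\neq0$.

Let $S\subset E$ be a nonzero proper saturated subsheaf of slope $\mu$, and let $\overline S$ be its saturation in $\overline E$. Then $\overline S\cap(A'\otimes\CC^b)=A'\otimes K$ for a subspace $K\subset\CC^b$. The sheaf $\overline S/(A'\otimes K)$ is saturated in the vector bundle $\overline E/(A'\otimes K)$, so it is reflexive. The $W_j$ are stable and pairwise non-isomorphic. Hence this sheaf maps isomorphically onto $\bigoplus_jW_j\otimes J_j$ for some subspaces $J_j\subset\CC^a$. Since $e_j\neq0$, we must have
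\begin{equation}\label{eq:JK}
\alpha_j(J_j)\subset K\quad\text{for all }j.
\end{equation}
The $\alpha_j$ are injective, so $K\neq0$. Note also that $\nu(S)=\nu$.

\emph{Step 5: Gieseker stability.}
For a coherent sheaf $Q$, set
$$\delta(Q)=\Bigl(\ch_2(Q)-\frac{\rk Q}{r}\,v_2\Bigr)\cdot H^{n-2}.$$
This function is additive and vanishes on $E$. It is nonnegative on sheaves supported in codimension at least two, and zero on sheaves supported in codimension at least three. Since $\nu(S)=\nu(E)$, by Riemann-Roch it suffices to show that $\delta(S)<0$.

By hypothesis, $\eta=\delta(W_j\otimes I_{Z_j})>0$. Put $F_j'=F_j\cap(W_j\otimes J_j)$. The quotient $F_j/F_j'$ lies between $(W_j\otimes I_{Z_j})\otimes(\CC^a/J_j)$ and $W_j\otimes(\CC^a/J_j)$. Therefore
\begin{equation}\label{eq:eta}
\delta(F_j/F_j')\geq(a-\dim J_j)\,\eta.
\end{equation}

Suppose first that $K=\CC^b$. Then some $J_j$ is a proper subspace, and $E/S$ is the image of $E$ in $\bigoplus_jF_j/F_j'$. The map $G\to M^b\oplus V$ is surjective away from $Z$, and also away from $\Supp M$. So $E\to\bigoplus_jF_j$ is surjective outside $Z\cap\Supp M$, which has codimension three. By \eqref{eq:eta},
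$$-\delta(S)=\delta(E/S)=\sum_j\delta(F_j/F_j')>0.$$

Suppose now that $0\neq K\neq\CC^b$. Any $b$ of the $\lambda_l$ are linearly independent, so fewer than $b$ of them vanish on $K$. Choose a vector in $K$ on which all the others are nonzero. As $A'$ surjects onto $U$, it follows that $A'\otimes K$ surjects onto the sum of all but fewer than $b$ of the $V_l$. The sheaf $S\cap(A'\otimes K)$ lies in the kernel of this map and agrees with it in codimension one. Hence
$$\delta\bigl(S\cap(A'\otimes K)\bigr)\leq-\delta(V)+O(1)=-N\delta(F_1)+O(1).$$
Similarly, fewer than $b$ of the $\alpha_j$ have image contained in $K$. For all other $j$, the subspace $J_j$ is proper by \eqref{eq:JK}. The image of $S$ in $\bigoplus_jF_j$ lies in $\bigoplus_jF_j'$ and agrees with it in codimension one. By \eqref{eq:eta}, the value of $\delta$ on this image is at most $N\delta(F_1)-(N-b)\eta$. Adding the two estimates gives
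$$\delta(S)\leq-N\eta+O(1),$$
with a constant independent of $S$. This is negative for $N$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:large}]
Choose the sheaves of Proposition \ref{Prop:seed} for the given $\nu$. Since $H^2\in\cC^\circ$, both hypotheses of Theorem \ref{Thm:tech} hold for $\Delta(\bv)=\Delta_0+sH^2$ once $s$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:main} for $n\geq5$]
Let $E_0$ and $\varepsilon$ be as in Definition \ref{Def:admissible}. By the last part of Proposition \ref{Prop:seed}, we may assume that $\Delta(F_1)=\Delta(W_1\otimes I_{Z_1})=\Delta(W_1)$ is as close as we like to $\Delta(E_0)$. Then $\Delta(\bv)-\Delta(F_1)$ is close to $\varepsilon H^2\in\cC^\circ$, and Theorem \ref{Thm:tech} applies.
\end{proof}

\section{Counterexamples in dimension at most four}\label{sec:counter}

In this section, we prove Theorem \ref{Thm:counter} and the converse statement in Theorem \ref{Thm:main}. We need bounds on sections that are uniform in the rank and do not involve the higher Chern characters.

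\subsection{Bounds on sections}
Let $(X,H)$ be a polarized abelian variety of dimension $n\geq3$, with $H$ very ample. For a real number $y$, write $y_+=\max\{y,0\}$.

\begin{Lem}\label{Lem:h0}
A $\mu_H$-semistable sheaf $E$ of rank $r>0$ and slope $\mu\geq0$ has $h^0(E)\leq rH^n(\mu+1)^n/n!$.
\end{Lem}

\begin{proof}
Let $[m]$ denote multiplication by $m$. The sheaf $[m]_*\OO_X$ is a sum of $m^{2n}$ line bundles $P\in\Pic^0(X)$, and each $P(1)$ has a nonzero section. So $h^0([m]^*(E(1)))\geq m^{2n}h^0(E)$. The sheaf $[m]^*(E(1))$ is semistable of rank $r$ and slope $m^2(\mu+1)$. Apply Theorem \ref{Thm:LS} and let $m\to\infty$.
\end{proof}

\begin{Lem}\label{Lem:restriction}
Fix a smooth surface $S\subset X$, a smooth ample curve $C\subset S$ with $C^2=c$, and a number $d$. There is a constant $\kappa$ with the following property. Let $E$ be a $\mu_H$-semistable sheaf of rank $r>0$ with $\Delta(E)\cdot H^{n-2}\leq d$, and set $y=\nu(E)\cdot C$. For general $x\in X$, every subsheaf $G$ of rank $\rho$ of $E|_{S+x}$ satisfies
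$$h^0(G)\leq\rho\,\frac{y_+^2}{2c}+\kappa r(1+y_+).$$
The same holds for subsheaves of $(E|_{S+x})^*$, with $y$ replaced by $-y$.
\end{Lem}

\begin{proof}
For general $x$, the sheaf $E|_{S+x}$ is torsion free and $E$ is locally free along $C+x$. Write the Harder-Narasimhan slopes of $E|_{C+x}$, repeated according to rank, as $y+m_1\geq\dots\geq y+m_r$. We first show that
\begin{equation}\label{eq:variance}
\sum_im_i^2=O(r),
\end{equation}
with a constant independent of $E$.

Let $E'$ be the reflexive hull of the graded sheaf of a Jordan-H\"older filtration of $E$ for slope stability. Passing from $E$ to $E'$ does not increase $\Delta\cdot H^{n-2}$. It does not lower the Harder-Narasimhan polygon on a general $C+x$, so it does not decrease $\sum m_i^2$. By Bando and Siu \cite{BS}, $E'$ carries an admissible Hermitian-Einstein metric for the flat K\"ahler form in the class $H$. Its trace free curvature $\Theta$ satisfies $\int_X|\Theta|^2\leq\kappa_0\,r\,\Delta(E')\cdot H^{n-2}$, where $\kappa_0$ depends only on $(X,H)$. This is the Chern-Weil estimate behind the Bogomolov inequality in \cite{BS}; see also \cite[Section 3]{SW}. By the lower bound of Atiyah and Bott for the Yang-Mills functional on a curve \cite[Section 8]{AB}, the sum $\sum m_i^2$ is at most a constant times $\int_{C+x}|\Theta|^2$. The $m_i$ are constant for general $x$. Integrating over $x\in X$ and using Fubini's theorem proves \eqref{eq:variance}.

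We may assume that $G$ is saturated. Filter $H^0(G)$ by the order of vanishing along $C+x$. The $j$-th graded piece embeds in the sections of a subsheaf of rank at most $\rho$ of $E|_{C+x}$, twisted by a line bundle of degree $-jc$. A bundle on a curve with Harder-Narasimhan slopes $l_i$ has at most $\sum(l_i+1)_+$ independent sections. The function $(l+1)_+$ is convex and nondecreasing, and the polygon of a subsheaf lies below that of the ambient bundle. Therefore
$$h^0(G)\leq\sum_{i\leq\rho}\sum_{j\geq0}(y+m_i+1-jc)_+\leq\sum_{i\leq\rho}\frac{(y_++|m_i|+1+c)^2}{2c}.$$
By \eqref{eq:variance} and the Cauchy-Schwarz inequality, $\sum|m_i|=O(r)$. Expanding the squares gives the bound. The proof for the dual is the same.
\end{proof}

\subsection{Abelian threefolds and fourfolds}
In the next two proofs, $E$ has rank $r$, and the implied constants are independent of $E$, $r$ and $k$.

\begin{proof}[Proof of Theorem \ref{Thm:counter} for threefolds]
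Choose a divisor class $\gamma$ that is not proportional to $H$. Let $l_1\geq l_2\geq l_3$ be the eigenvalues of its Hermitian form with respect to $H$. Replacing $\gamma$ by $-\gamma$ if necessary, we may assume that $l_2>l_3$. For a rational number $t$ slightly larger than $l_3$, let $\zeta$ be a positive integral multiple of $\gamma-tH$. Then
$$\zeta^3<0<\zeta\cdot H^2.$$
We set $\xi=-\zeta$.

Let $F=E^*$. It is semistable with $\nu(F)=k\zeta$, and $\Delta(E)-\Delta(F)$ is effective. The group $H^2(E)$ surjects onto $H^2(E^{**})$, whose dual $\Ext^1(E^{**},\OO_X)$ contains $H^1(F)$. So it suffices to show that $H^1(F)\neq0$.

Fix $l>0$ such that $lH-\zeta$ is very ample and $\zeta\cdot H\cdot(lH-\zeta)>0$. Let $S$ be a general translate of a fixed smooth surface of class $lH-\zeta$. Lemma \ref{Lem:restriction}, with $C$ a hyperplane section, gives $h^0((F|_S)^*)=O(r)$. Since $\omega_S=\OO_S(S)$ is effective, Serre duality gives $h^2(F(jS)|_S)=O(r)$ for all $j\geq1$. So the sheaf $Q=F(kS)/F$ has $h^2(Q)=O(kr)$. By Riemann-Roch,
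$$\chi(Q)=r\Bigl(\frac{k^3(l^3H^3-\zeta^3)}{6}-k\,\Delta(F)\cdot S\Bigr).$$
The sheaf $F(kS)$ has total slope $klH$, so $h^0(F(kS))\leq r(kl+1)^3H^3/6$ by Lemma \ref{Lem:h0}. We conclude that
$$h^1(F)\geq\chi(Q)-h^2(Q)-h^0(F(kS))\geq r\Bigl(-\frac{\zeta^3}{6}\,k^3-O(k^2)\Bigr),$$
which is positive for $k\gg0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:counter} for fourfolds]
There is an isogeny $p\colon S_1\times S_2\to X$ from a product of abelian surfaces. If $H^2(E)=0$, then by semicontinuity $H^2(p^*(E\otimes P))=0$ for general $P\in\Pic^0(X)$. Sufficiently divisible divisor classes descend along $p$. So we may assume that $X=S_1\times S_2$. Choose smooth ample curves $C_i\subset S_i$, set $c_i=C_i^2$, and let $\xi=C_1\times S_2-S_1\times C_2$.

For general $x=(x_1,x_2)$, let $E_1$ and $E_2$ be the restrictions of $E$ to $S_1\times\{x_2\}$ and $\{x_1\}\times S_2$. Then $\chi(E_i)=r(k^2c_i/2+O(1))$. By Lemma \ref{Lem:restriction}, both $h^2(E_1)=h^0(E_1^*)$ and $h^0(E_2)$ are $O(r)$. Therefore
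$$h^0(E_1)\geq r\bigl(k^2c_1/2-O(1)\bigr),\qquad h^0(E_2^*)=h^2(E_2)\geq r\bigl(k^2c_2/2-O(1)\bigr).$$
Apply Lemma \ref{Lem:restriction} to the subsheaves of $E_1$ and $E_2^*$ generated by global sections. Their ranks are at least $r(1-O(1/k))$, which exceeds $r/2$ for $k\gg0$. Since $x$ is general, the sections of $E_1$ span more than half of the fiber $E|_x$, and those of $E_2^*$ span more than half of its dual. Hence there are $s\in H^0(E_1)$ and $\psi\colon E_2\to\OO_{S_2}$ with $\psi(s(x))\neq0$.

Let $\theta\colon\OO_{x_2}\to\OO_{S_2}[2]$ be a nonzero morphism in the derived category. It induces an isomorphism $H^0(\OO_{x_2})\to H^2(\OO_{S_2})$. Pulling $\theta$ back to $X$ and tensoring with $E$ gives a morphism $E_1\to E[2]$, which sends $s$ to a class in $H^2(X,E)$. Restrict this class to $\{x_1\}\times S_2$ and apply $\psi$. The result is $\psi(s(x))\,\theta(1)\neq0$, so $H^2(X,E)\neq0$.
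\end{proof}

\subsection{Sharpness of the bound on the dimension}

\begin{proof}[Proof of the converse statement in Theorem \ref{Thm:main}]
In each case $H$ is very ample and $Z$ is the intersection of two general hyperplane sections.

For $n=3,4$, take $X$ and $\xi$ as in Theorem \ref{Thm:counter}, and take $k\gg0$. Let $Z'$ be the union of $Z$ with so many points that $\bv=\ch(I_{Z'}(k\xi))$ has $\chi(\bv)<0$. Then $\Delta(\bv)=H^2$, so $\bv$ is admissible with $E_0=\OO_X(k\xi)$. The space $M_{X,H}(m\bv)$ contains $I_{Z'}(k\xi)^m$. Every semistable sheaf of character $m\bv$ has nonzero $H^2$, and it has nonzero cohomology in an odd degree because $\chi(\bv)<0$.

For $n=2$ we use a negative curve, as in \cite[Proposition 5.10]{CHN}. Let $X$ be the blowup of $\PP^2$ at a point, with exceptional curve $C$ and line class $\ell$. Let $\bv=\ch(I_Z(k\ell+2C))$ with $k\gg0$. As before, $\bv$ is admissible and all $M_{X,H}(m\bv)$ are nonempty. A semistable sheaf $E$ of character $m\bv$ has $H^2(E(-C))=H^2(E)=0$ and $\chi(E(-C))=\chi(E)+m$. Hence $h^0(E)\geq\chi(E(-C))>\chi(E)>0$, so both $H^0(E)$ and $H^1(E)$ are nonzero.
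\end{proof}

\end{document}
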